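\documentclass[leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\tmu}{\tilde\mu}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the discreteness of spectrum criterion
for magnetic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kondratiev, Maz'ya and Shubin characterized the magnetic Schr\"odinger
operators with discrete spectrum by means of the Wiener capacity and the
local energy of the magnetic field. We give a short elementary proof of
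their theorem, for all dimensions $n\ge2$ and all admissible functional
parameters. The main step is to pass to a subcube on which a function of
nearly minimal magnetic energy has nearly constant modulus. This removes
the need for isocapacitary inequalities, the capacitary strong type
inequality and localization theorems. The strict positivity criterion of
the same authors follows from the same two local estimates.
\end{abstract}

\section{Introduction and main results}\label{S:intro}

This paper concerns the operator
\[
H_{a,V}=\sum_{j=1}^n\Big(\frac1i\frac{\partial}{\partial x^j}+a_j\Big)^2+V
\]
in $L^2(\R^n)$, $n\ge2$, with real $a=(a_1,\dots,a_n)\in L^2_{loc}(\R^n)$
and $0\le V\in L^1_{loc}(\R^n)$. Put $\nabla_au=\nabla u+iau$ and
\[
h(u)_G=\int_G\big(|\nabla_au|^2+V|u|^2\big)dx,\qquad
\|u\|_G^2=\int_G|u|^2dx,
\]
omitting the subscript when $G=\R^n$. The form $h$ on $C_c^\infty(\R^n)$
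is closable \cite{LS}, and $H_{a,V}$ is the self-adjoint operator
associated with its closure. Its spectrum is called \emph{discrete} if
its resolvent is compact.

For $a=0$, K.~Friedrichs \cite{Fr} showed that the spectrum is discrete
when $V(x)\to+\infty$ as $x\to\infty$. A.~Molchanov \cite{Mo} obtained a
criterion in terms of capacity, and V.~Maz'ya \cite{M73,M85} gave another
proof of it and a criterion of strict positivity. A magnetic field can
make the spectrum discrete even when $V=0$; see \cite{AHS,Iw,KS}. The
criterion which accounts for both fields is due to V.~Kondratiev,
V.~Maz'ya and M.~Shubin \cite{KMS}. To state it we need two
characteristics of a cube, one for each field.

Let $Q_d$ denote a closed cube with edges of length $d$ parallel to the
axes, and $\mathring Q_d$ its interior. We write $Q_d\to\infty$ if its
center tends to infinity while $d$ stays fixed. For $0<\gamma<1$, a
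compact set $F\subset Q_d$ is \emph{$\gamma$-negligible} if
$\capa(F)\le\gamma\capa(Q_d)$, where $\capa$ is the Wiener capacity (see
Section~\ref{S:prelim}). The \emph{Molchanov functional} is
\[
M_\gamma(Q_d;V)=\inf\Big\{\int_{Q_d\setminus F}V\,dx\ \Big|\
F\text{ is $\gamma$-negligible}\Big\}.
\]
The \emph{local energy of the magnetic field} and its normalized version
are
\[
\mu_0=\mu_0(Q_d)=\inf_{0\ne u\in C^\infty(Q_d)}
\frac{\|\nabla_au\|^2_{Q_d}}{\|u\|^2_{Q_d}},\qquad \tmu_0=\mu_0d^2 .
\]

\begin{definition}[\cite{KMS}]\label{D:adm}
Put
\[
f_n(t)=(1+t)^{(2-n)/2}\quad(n\ge3),\qquad f_2(t)=(1+\log(1+t))^{-1}.
\]
A pair $(f,g)$ is \emph{$n$-admissible} if $f$ is a continuous decreasing
function on $[0,+\infty)$ with $0<f\le f_n$, and $g$ is a function on an
interval $(0,d_g)$ with $g(d)\ge d^2$ and $g(d)\to0$ as $d\to0$.
\end{definition}

Our purpose is a simple proof of the main result of \cite{KMS}
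(Theorem~1.2 there).

\begin{theorem}[Kondratiev, Maz'ya, Shubin]\label{T:discr}
There is a constant $c_n\in(0,1/2]$, depending only on $n$, with the
following property. Let $a\in L^\infty_{loc}(\R^n)$, let $(f,g)$ be
$n$-admissible, and assign to each cube $Q_d$, $d<d_g$, the number
\[
\gamma=c_nf(\tmu_0)g(d)^{-1}d^2 .
\]
Then the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] $H_{a,V}$ has discrete spectrum.
\item[\rm(b)] For all sufficiently small $d>0$,
\[
\mu_0(Q_d)+d^{-n}M_\gamma(Q_d;V)\to+\infty\quad\text{as }Q_d\to\infty .
\]
\item[\rm(c)] For all sufficiently small $d>0$,
\[
\liminf_{Q_d\to\infty}\big(\mu_0(Q_d)+d^{-n}M_\gamma(Q_d;V)\big)
\ge g(d)^{-1}.
\]
\end{itemize}
\end{theorem}

The implication (b)$\Rightarrow$(c) is trivial. We prove
(c)$\Rightarrow$(a) in Section~\ref{S:suff} and (a)$\Rightarrow$(b) in
Section~\ref{S:nec}.

The difficulty lies in (a)$\Rightarrow$(b). One is given a function $u$
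which nearly realizes $\mu_0(Q_d)$ and a negligible set $F$. One has to
make $u$ bounded and zero on $F$, keeping control of its energy and its
norm. In \cite{KMS} this is done on the whole of $Q_d$, where $u$ may be
highly concentrated. The capacity of a set $\{|u|\ge k\}$ is estimated,
this set is added to $F$, and the union is removed by a capacitary
cut-off $\psi$. Next the capacity of $\{\psi\le1/4\}$ is estimated, and
its measure is bounded by isocapacitary inequalities. The mass of $u$ on
it is then bounded through the capacitary strong type inequality (or the
Sobolev inequality, if $n\ge3$). The outcome is a bound for a Neumann
eigenvalue, which is related to the spectrum in $\R^n$ by the
localization theorem of \cite{KS}.

We need none of these steps. We cut $Q_d$ into equal cubes whose edge is
a small multiple of $(\mu_0+d^{-2})^{-1/2}$, and keep one on which the
Rayleigh quotient of $u$ is still below $\mu_0+d^{-2}$. There $|u|$ is
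nearly constant in $L^2$ by the Poincar\'e inequality, so $u$ can simply
be truncated. This also explains the function $f_n$: the number
$f_n(\tmu_0)\capa(Q_d)$ has the order of the capacity of the small cube.
Capacity enters the proof only through its definition and its scaling.

This change of scale is our contribution; the other ideas are known.
Section~\ref{S:suff} is a compressed form of Maz'ya's level set argument
(\cite[Lemma 12.1.1]{M85}, \cite[Lemmas 2.1, 2.2 and Section 3]{KMS}).
The choice of the subcube is the usual Neumann bracketing. Dirichlet test
functions built from a cut-off and a capacitary potential are used by
Maz'ya and Shubin \cite{MS}, who proved that for $a=0$ any constant
$\gamma\in(0,1)$ is allowed. Test functions with a unimodular factor
carrying the magnetic phase occur in \cite{KMS2}. That paper proves a
different criterion, in which the two fields are not separated, and it
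relies on \cite{KS} and \cite{MS}. We know of no earlier proof of
Theorem~\ref{T:discr} other than the original one.

The same estimates give the positivity criterion of \cite{KMS}. Here
$a\in L^2_{loc}(\R^n)$ is enough. Put $c_n'=c_nf_n(1)$ and
\[
P(c,d)=\inf_{Q_d}\big(\mu_0(Q_d)+d^{-n}M_c(Q_d;V)\big).
\]

\begin{theorem}[Kondratiev, Maz'ya, Shubin]\label{T:pos}
The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $H_{a,V}\ge\varepsilon I$ for some $\varepsilon>0$.
\item[\rm(ii)] $P(c,d)>0$ for some $c\in(0,1)$ and some $d>0$.
\item[\rm(iii)] $P(c_n',d)\ge d^{-2}$ for all sufficiently large $d$.
\end{itemize}
\end{theorem}

Theorem 1.8 of \cite{KMS} lists two more conditions. Each of them
trivially follows from (iii) and implies (ii).

\section{Preliminaries}\label{S:prelim}

The symbol $C_n$ stands for positive constants which depend only on $n$
and may change from line to line. By $\Lip_c(G)$ we denote the Lipschitz
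functions with compact support in an open set $G$, extended by zero.

Given $Q_d$, let $Q_{2d}$ be the concentric cube of twice the size. Put
$D=\R^n$ if $n\ge3$ and $D=\mathring Q_{2d}$ if $n=2$. The capacity of a
compact set $F\subset Q_d$ is
\[
\capa(F)=\inf\big\{\|\nabla\phi\|^2\ \big|\
\phi\in\Lip_c(D)\text{ real},\ \phi\ge1\text{ on }F\big\}.
\]
By truncation, one may require $0\le\phi\le1$ and $\phi=1$ on $F$. By
scaling, $\capa(Q_d)=\capa(Q_1)d^{n-2}$, where $\capa(Q_1)>0$.

Apart from the Rellich theorem (the embedding $H^1(B)\subset L^2(B)$ is
compact for a ball $B$), we use three textbook facts. First, the spectrum
is discrete exactly when
\[
\cL=\{u\in C_c^\infty(\R^n)\mid h(u)+\|u\|^2\le1\}
\]
is precompact in $L^2(\R^n)$; see \cite[Theorem XIII.64]{RS}. Second,
every Lipschitz function $u$ satisfies the diamagnetic inequality
\begin{equation}\label{E:dia}
\big|\nabla|u|\big|\le|\nabla_au|\quad\text{a.e.},
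\end{equation}
because $|u|\nabla|u|=\operatorname{Re}(\bar u\,\nabla_au)$. The third
is the Poincar\'e inequality
$\|v-\langle v\rangle\|_{Q_r}\le\pi^{-1}r\|\nabla v\|_{Q_r}$, where
$\langle v\rangle$ is the mean of a Lipschitz function $v$ over $Q_r$.
Together with \eqref{E:dia} it gives
\begin{equation}\label{E:P}
\big\||u|-1\big\|_{Q_r}\le r\|\nabla_au\|_{Q_r}
\quad\text{if $|u|$ has mean $1$ over $Q_r$.}
\end{equation}

The \emph{cut-off function of a cube} $Q_r$ is
$\chi(x)=(1-5r^{-1}\dist(x,Q_{r/2}))_+$, where $Q_{r/2}$ is concentric
with $Q_r$. Thus
\[
\chi\in\Lip_c(\mathring Q_r),\qquad 0\le\chi\le1,\qquad
\chi=1\text{ on }Q_{r/2},\qquad |\nabla\chi|\le5/r .
\]

Our only lemma is the classical computation for a spherical condenser.

\begin{lemma}\label{L:ray}
Let $Q_r$ be any cube contained in $Q_d$. Put $L=1$ if $n\ge3$ and
$L=\log(4d/r)$ if $n=2$, so that $L\ge1$. Then
\[
\|\phi\|^2_{Q_r}\le C_nLr^2\|\nabla\phi\|^2,\qquad\phi\in\Lip_c(D).
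\]
\end{lemma}

\begin{proof}
Place the origin at distance $r$ from $Q_r$, so that
$r\le|x|\le(1+\sqrt n)r$ on $Q_r$. Then $|x|<R$ on $D$, where $R=\infty$
if $n\ge3$ and $R=4d$ if $n=2$. For almost every unit vector $\theta$ and
all $\rho\ge r$,
\[
|\phi(\rho\theta)|^2\le\Big(\int_r^R|\nabla\phi(s\theta)|\,ds\Big)^2
\le\int_r^Rs^{1-n}ds\int_0^\infty|\nabla\phi(s\theta)|^2s^{n-1}ds .
\]
The first factor on the right is at most $Lr^{2-n}$. Multiply by
$\rho^{n-1}$ and integrate over $\theta$ and over
$r\le\rho\le(1+\sqrt n)r$.
\end{proof}

\section{Discreteness of spectrum: sufficiency}\label{S:suff}

\begin{proposition}\label{P:lower}
For a cube $Q_d$ and $\gamma\in(0,1)$ put
$m=\min\{\gamma d^{-2},\,d^{-n}M_\gamma(Q_d;V)\}$. Then
\begin{equation}\label{E:lower}
(\mu_0(Q_d)+m)\,\|u\|^2_{Q_d}\le C_n\,h(u)_{Q_{2d}},
\qquad u\in C_c^\infty(\R^n).
\end{equation}
\end{proposition}

\begin{proof}
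Write $J=h(u)_{Q_{2d}}$. By definition $\mu_0\|u\|_{Q_d}^2\le J$, so only
the term with $m$ needs attention. We may assume that $|u|$ has mean $1$
over $Q_{2d}$. Then $\||u|-1\|_{Q_{2d}}\le2d\sqrt J$ by \eqref{E:P}.

Let $F=\{x\in Q_d\mid|u(x)|\le1/2\}$, and let $\chi$ be the cut-off
function of $Q_{2d}$. The function $\phi=2\chi(1-|u|)$ is at least $1$ on
$F$, so
\[
\capa(F)^{1/2}\le\|\nabla\phi\|
\le2\sqrt J+2\cdot\frac5{2d}\cdot2d\sqrt J=12\sqrt J .
\]
If $F$ is not $\gamma$-negligible, this gives
$\gamma\capa(Q_1)d^{n-2}\le144J$. If it is, then
$M_\gamma(Q_d;V)\le\int_{Q_d\setminus F}V\,dx\le4J$. In both cases
$md^n\le C_nJ$. Since also $md^2\le1$, we conclude that
\[
m\|u\|^2_{Q_d}\le2md^n+2m\big\||u|-1\big\|^2_{Q_d}
\le2md^n+8md^2J\le C_nJ.\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)} in Theorem~\ref{T:discr}]
Here $c_n$ may be any number in $(0,1/2]$. Put $b=c_nf(1)\in(0,1/2]$ and
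fix a small $d$. If $\tmu_0\le1$, then $\gamma d^{-2}\ge b/g(d)$, because
$f$ decreases. If $\tmu_0>1$, then $\mu_0>d^{-2}\ge1/g(d)$. So
$\mu_0+\gamma d^{-2}\ge b/g(d)$ for all cubes $Q_d$. By (c), there is
$R=R(d)$ such that $\mu_0+d^{-n}M_\gamma(Q_d;V)\ge b/g(d)$ for all cubes
$Q_d$ which meet $\{|x|>R\}$. For these cubes, therefore,
$\mu_0+m\ge b/g(d)$.

Tile $\R^n$ by cubes $Q_d$ and add up \eqref{E:lower} over those which
meet $\{|x|>R\}$. Almost every point lies in at most $2^n$ of the doubled
cubes, so
\[
\int_{|x|>R}|u|^2dx\le C_nb^{-1}g(d),\qquad u\in\cL .
\]
The right-hand side tends to $0$ with $d$. Moreover, $\cL$ is bounded in
$H^1(B)$ for every ball $B$, since $\nabla u=\nabla_au-iau$ and $a$ is
bounded on $B$. By the Rellich theorem $\cL$ is precompact in each
$L^2(B)$. As its tails are uniformly small, it is precompact in
$L^2(\R^n)$.
\end{proof}

\section{Discreteness of spectrum: necessity}\label{S:nec}

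We estimate the bottom of the Dirichlet spectrum in a cube,
\[
\lambda(Q_d)=\inf\big\{h(v)/\|v\|^2\ \big|\
0\ne v\in C_c^\infty(\mathring Q_d)\big\}.
\]
Functions from $\Lip_c(\mathring Q_d)$ may be used here as well, since
their mollifications converge uniformly and in $H^1$. The next
proposition fixes the constant $c_n$ of Theorem~\ref{T:discr}.

\begin{proposition}\label{P:upper}
There is $c_n\in(0,1/2]$, depending only on $n$, such that for every cube
$Q_d$ and every $\gamma$ with $0<\gamma\le c_nf_n(\tmu_0)$,
\begin{equation}\label{E:upper}
\lambda(Q_d)\le C_n\big(E+E^{n/2}M_\gamma(Q_d;V)\big),
\qquad\text{where }E=\mu_0(Q_d)+d^{-2}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)} in Theorem~\ref{T:discr}]
Suppose that the limit relation in (b) fails for some $d\in(0,d_g)$. Then
$\mu_0$ and $M_\gamma$ are bounded along an infinite sequence of disjoint
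cubes $Q_d$. Admissibility gives $\gamma\le c_nf_n(\tmu_0)$, so
$\lambda(Q_d)$ is bounded along this sequence by \eqref{E:upper}. Taking
one test function in each cube, we obtain an orthonormal sequence in
$C_c^\infty(\R^n)$ on which $h$ is bounded. Hence $\cL$ is not
precompact.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:upper}]
Put $\delta=2^{-n/2}/4$, $N=\lceil d\sqrt E/\delta\rceil$ and $r=d/N$.
Since $d\sqrt E=(1+\tmu_0)^{1/2}\ge1$, we have
\begin{equation}\label{E:r}
\delta/2\le r\sqrt E\le\delta .
\end{equation}

\emph{Step 1. A subcube on which $|u|$ is nearly constant.}
As $\mu_0<E$, there is $u\in C^\infty(Q_d)$ with
$\|\nabla_au\|^2_{Q_d}<E\|u\|^2_{Q_d}$. Cut $Q_d$ into $N^n$ cubes of
edge $r$. Both sides are additive, so the same strict inequality holds on
one of these cubes, which we call $Q_r$. In particular $u\not\equiv0$ on
$Q_r$, and we normalize $u$ so that $|u|$ has mean $1$ over $Q_r$. By
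\eqref{E:P} and \eqref{E:r},
\[
\big\||u|-1\big\|_{Q_r}\le r\|\nabla_au\|_{Q_r}\le\delta\|u\|_{Q_r}.
\]
Hence $\|u\|_{Q_r}\le r^{n/2}+\delta\|u\|_{Q_r}$, so that
$\|u\|_{Q_r}\le2r^{n/2}$ and
\begin{equation}\label{E:u}
\big\||u|-1\big\|_{Q_r}\le r\|\nabla_au\|_{Q_r}\le2\delta r^{n/2}.
\end{equation}

\emph{Step 2. A negligible set is small in this subcube.}
With $L$ as in Lemma~\ref{L:ray}, we have
\[
f_n(\tmu_0)\,d^{n-2}\le C_nr^{n-2}/L .
\]
Both cases follow from \eqref{E:r}. For $n\ge3$ the left-hand side equals
$E^{(2-n)/2}\le(2r/\delta)^{n-2}$. For $n=2$ we have
$L\le\log(8/\delta)+\frac12\log(1+\tmu_0)\le C_2/f_2(\tmu_0)$.

Let $F\subset Q_d$ be $\gamma$-negligible. By the definition of capacity,
there is $\phi\in\Lip_c(D)$ with $0\le\phi\le1$, $\phi=1$ on $F$ and
\[
\|\nabla\phi\|^2\le2\gamma\capa(Q_d)\le C_nc_nr^{n-2}/L .
\]
Lemma~\ref{L:ray} then gives $\|\phi\|^2_{Q_r}\le C_nc_nr^n$. The
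constants $C_n$ here do not depend on $c_n$, and $L\ge1$. We fix $c_n$ so
small that these two bounds imply
\begin{equation}\label{E:phi}
r\|\nabla\phi\|\le r^{n/2},\qquad\|\phi\|_{Q_r}\le\delta r^{n/2}.
\end{equation}

\emph{Step 3. The test function.}
Let $\chi$ be the cut-off function of $Q_r$, and put
\[
w=\frac{u}{\max\{1,|u|\}},\qquad v=(\chi-\phi)_+\,w .
\]
Then $v\in\Lip_c(\mathring Q_r)$, $|v|\le|w|=\min\{1,|u|\}$, and $v=0$ on
$F$. The product rule and \eqref{E:dia} give
$|\nabla_aw|\le|\nabla_au|+|\nabla|u||\le2|\nabla_au|$. So, by
\eqref{E:u} and \eqref{E:phi},
\[
r\|\nabla_av\|\le r\|\nabla\chi\|+r\|\nabla\phi\|+2r\|\nabla_au\|_{Q_r}
\le(5+1+4\delta)r^{n/2}\le7r^{n/2},
\]
and therefore
\[
h(v)\le49r^{n-2}+\int_{Q_d\setminus F}V\,dx .
\]
On the other hand, $0\le(\chi-\phi)_+\le1$, so on $Q_r$ we have
\[
\chi-\phi\le(\chi-\phi)_+\le|v|+(1-|w|)\le|v|+\big||u|-1\big| .
\]
Since $\|\chi\|\ge(r/2)^{n/2}=4\delta r^{n/2}$, the triangle inequality
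and \eqref{E:u}, \eqref{E:phi} yield
\[
\|v\|\ge\|\chi\|-\|\phi\|_{Q_r}-\big\||u|-1\big\|_{Q_r}\ge\delta r^{n/2}.
\]
Consequently
\[
\lambda(Q_d)\le\frac{h(v)}{\|v\|^2}
\le\delta^{-2}\Big(49r^{-2}+r^{-n}\int_{Q_d\setminus F}V\,dx\Big).
\]
Insert $r^{-1}\le2\sqrt E/\delta$ and take the infimum over $F$. This
proves \eqref{E:upper} and completes the proof of Theorem~\ref{T:discr}.
\end{proof}

\begin{remark}
Proposition 4.1 of \cite{KMS} bounds the bottom of the Neumann spectrum,
which is at most $\lambda(Q_d)$. For $n\ge3$ its right-hand side has the
same form as in \eqref{E:upper}. For $n=2$ it has an additional factor
$1+\log(1+\tmu_0)$ in front of $M_\gamma$. Thus the shorter argument
loses nothing quantitatively, and in the plane it gains a logarithm.
\end{remark}

\section{Positivity}\label{S:pos}

Propositions \ref{P:lower} and \ref{P:upper} did not use the local
boundedness of $a$, so both hold for $a\in L^2_{loc}(\R^n)$.

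\begin{proof}[Proof of Theorem~\ref{T:pos}]
Clearly (iii) implies (ii). If (ii) holds, apply
Proposition~\ref{P:lower} with $\gamma=c$. For every cube $Q_d$ we have
$\mu_0+m\ge\min\{cd^{-2},P(c,d)\}>0$, and summation of \eqref{E:lower}
over a tiling gives (i).

Now assume (i), and suppose that
$\mu_0(Q_d)+d^{-n}M_{c_n'}(Q_d;V)<d^{-2}$ for some cube $Q_d$. Then
$\tmu_0<1$, so $c_n'\le c_nf_n(\tmu_0)$. Also $E<2d^{-2}$ and
$M_{c_n'}(Q_d;V)<d^{n-2}$. Proposition~\ref{P:upper} gives
$\varepsilon\le\lambda(Q_d)\le C_nd^{-2}$. This is impossible for large
$d$, which proves (iii).
\end{proof}

\end{document}
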